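\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\fld}{\mathbb{Z}_d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\BL}{B_{\mathrm{LHV}}}
\newcommand{\BN}{B_{\mathrm{NC}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Unbounded Violation of Qudit Clauser-Horne-Shimony-Holt Inequalities with Pauli Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic function of a pure two-qudit state defines a Bell inequality of CHSH type, on which the state scores one under Pauli measurements.
Violations of these inequalities have been found by computer search in small prime dimensions $d$, by factors below $1.5$.
We bound the local value analytically and show that the violation within this family is unbounded.
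A Bell state rotated by a random unitary gives a violation of order at least $\sqrt d/\ln d$, and no rotation exceeds the order $\sqrt{d/\ln d}$.
Random diagonal phase gates also give unbounded violations.
We further construct explicit states whose violation is polynomial in $d$ and almost linear in their Schmidt rank.
Finally, we prove that the qudit $\pi/8$-gate yields a violation in every prime dimension $d\ge5$, with a gap that does not close as $d$ grows.
\end{abstract}

\section{Introduction}

One reason to move from qubits to $d$-level systems is that nonlocal correlations can become stronger with the dimension.
For two qudits, the ratio between the quantum and the local value of a Bell functional is $O(d)$~\cite{JPPVW}, and there are functionals for which it diverges~\cite{JP,Regev,BRSW,JOP}.
These functionals were designed for that purpose, and so were their measurements.

The standard measurements on a qudit of prime dimension are the $d+1$ Pauli measurements, which form a complete set of mutually unbiased bases.
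They give unbounded violations of steering inequalities~\cite{Marciniak}, and they underlie several generalizations of the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{Ji,Liang,Howard,Kaniewski}.
Meyer, \v{S}upi\'c, Markham and Grosshans~\cite{Meyer} gave a general construction of this kind, based on Wigner negativity.
Their Bell operator takes its coefficients from the characteristic function of a state, in particular of a Bell state rotated by a unitary $U$, and this state attains the value one.
The difficulty lies in the local-hidden-variable (LHV) bound $\BL$.
For cubic phase gates, Ref.~\cite{Meyer} obtains it by exhaustive search up to $d=13$ and heuristically up to $d=23$, where the reported value is $0.674$.
It leaves open how to bound $\BL$ analytically, and when the construction is close to optimal.

Our main contribution is to determine the best violation that a rotated Bell state reaches in this construction, up to a factor of order $\sqrt{\ln d}$.

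\paragraph*{Summary of results.}
\begin{enumerate}
\item \textbf{Optimal growth of the violation.}
A Haar-random rotation has $\BL=O(\ln d/\sqrt d)$, and every rotation has $\BL=\Omega(\sqrt{\ln d/d})$ (Theorem~\ref{thm:main}).

\item \textbf{Diagonal rotations.}
Random polynomial phase gates have $\BL\to0$ once their degree grows faster than $\ln^2d$. For large degree the decay is polynomial in $d$ (Theorem~\ref{thm:diag}).

\item \textbf{Explicit states.}
We give states in closed form with $\BL=O(d^{-1/40})$.
We also give states of Schmidt rank $r$ with $\BL=O(r^{-1+\varepsilon})$, where $1/r$ is a general lower bound (Theorem~\ref{thm:explicit}).

\item \textbf{Unitary cube operators.}
We characterize the phase gates that lead to a violation (Theorem~\ref{thm:criterion}).
Cubic gates do so for every prime $d\ge5$, with $\BL<0.97$ for large $d$ (Theorem~\ref{thm:cube}).
This also proves a conjecture of Kaniewski \emph{et al.}~\cite{Kaniewski}.
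\end{enumerate}

\section{Preliminaries}

Throughout, $d$ is an odd prime and $\omega=\exp(2\pi\mathrm i/d)$.
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Euclidean or Hilbert--Schmidt norm.
The letter $C$ denotes absolute constants, which we do not optimize.

The displacement operators are $T_{(x,z)}=\omega^{2^{-1}xz}X^xZ^z$, where $X|k\rangle=|k+1\rangle$ and $Z|k\rangle=\omega^k|k\rangle$.
The operators on a line through the origin of $\fld^2$ commute.
We label the $d+1$ lines by $s\in\fld\cup\{\infty\}$.
Their eigenbases are
\begin{equation}
|\psi_{s,a}\rangle=\frac1{\sqrt d}\sum_{k\in\fld}\omega^{sk^2+ak}|k\rangle\quad(s\in\fld),
\qquad|\psi_{\infty,a}\rangle=|a\rangle,
\end{equation}
with outcomes $a\in\fld$ and projectors $\Pi_{s,a}$.
As for any complete set of mutually unbiased bases,
\begin{equation}
\tr(\Pi_{s,a}\Pi_{t,b})=\frac1d\quad(s\ne t),
\qquad
\sum_{s,a}\tr(\Pi_{s,a}H)\,\Pi_{s,a}=H+\tr(H)\id
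\label{eq:mub}
\end{equation}
for every matrix $H$.

For a pure two-qudit state $\sigma$, the Bell operator of Ref.~\cite{Meyer} is
\begin{equation}
\mathcal B[\sigma]=\frac1{d^2}\sum_{u,v\in\fld^2}\chi_{u,v}\,A_u\otimes B_v,
\qquad\chi_{u,v}=\tr(\sigma\,T_{-u}\otimes T_{-v}).
\label{eq:bell}
\end{equation}
Each party has $d+1$ settings with $d$ outcomes.
Here $A_0=\id$.
For $u\ne0$ on the line $s$, the observable $A_u$ takes the value $\langle\psi_{s,a}|T_u|\psi_{s,a}\rangle$ when setting $s$ returns $a$.
The same holds for $B_v$.
Pauli measurements turn $\mathcal B[\sigma]$ into the projector $\sigma$, so the state $\sigma$ scores one.
The \emph{violation} is therefore $1/\BL$.

The central case is the rotated Bell state $|\Phi_U\rangle=(U\otimes\id)|\Phi\rangle$, where $|\Phi\rangle=\sum_k|kk\rangle/\sqrt d$.
Then $(\chi_{u,v})$ is a unitary matrix.
Since $A_u$ and $B_v$ are contractions, the Cauchy--Schwarz inequality shows that no quantum strategy scores more than one.

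\section{Contextuality and nonlocality bounds}

A deterministic strategy of Alice is a list $a=(a_s)$ with one outcome per setting.
We associate with it the operators
\begin{equation}
R_a=\sum_s\Pi_{s,a_s},\qquad\Delta_a=R_a-\id .
\end{equation}
The $\Delta_a$ are the generalized phase-point operators of Ref.~\cite{GHW}.
Equation~\eqref{eq:mub} gives
\begin{equation}
\tr R_a=d+1,\qquad\tr R_a^2=2(d+1),\qquad\tr\Delta_a^2=d,
\label{eq:traces}
\end{equation}
and the matrix elements are
\begin{equation}
(\Delta_a)_{kk}=\delta_{k,a_\infty},\qquad
(\Delta_a)_{kl}=\frac1d\sum_{s\in\fld}\omega^{s(k^2-l^2)+a_s(k-l)}\quad(k\ne l).
\label{eq:entries}
\end{equation}
Expanding the projectors in the Pauli basis shows that the values assigned by $a$ satisfy $\frac1d\sum_uA_uT_{-u}=\Delta_a$.
Hence
\begin{equation}
\BL=\max_{a,b}\tr(\sigma\,\Delta_a\otimes\Delta_b)
\;\le\;\beta:=\max_{a,b}\big|\tr(\sigma\,\Delta_a\otimes\Delta_b)\big| .
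\label{eq:lhv}
\end{equation}
We prove all unbounded violations for the two-sided bound $\beta$.
They are therefore not an artifact of adding a constant to the functional.

The non-contextual assignments are the strategies with $a_\infty=m$ and $a_s=c-2sm$, for some $m,c\in\fld$.
They give the phase-point operators of Gross' Wigner function~\cite{Gross},
\begin{equation}
(\Delta_{m,c})_{kl}=\omega^{c(k-l)}\delta_{k+l,2m}.
\label{eq:phasepoint}
\end{equation}
We write $\BN\le\BL$ for the maximum over these strategies.

For $|\Phi_U\rangle$, the pair $(a,b)$ scores $\frac1d\tr(U^\dagger\Delta_aU\Delta_b^{\mathsf T})$.
Transposition only permutes the operators $\Delta_b$.
Thus $\BL(U)=\max V_U$ and $\beta(U)=\max|V_U|$, where
\begin{equation}
V_U(a,b)=\frac1d\tr(\Delta_aU\Delta_bU^\dagger)
=\frac1{d^2}+\frac1d\sum_{s,t}\Big(|\langle\psi_{s,a_s}|U|\psi_{t,b_t}\rangle|^2-\frac1d\Big).
\label{eq:V}
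\end{equation}
By Eq.~\eqref{eq:traces}, $\beta(U)\le1$.

\section{Main construction}

\begin{theorem}\label{thm:main}
For a Haar-random unitary $U$ in odd prime dimension $d$,
\begin{equation}
\E\,\beta(U)\le C\,\frac{\ln d}{\sqrt d},
\label{eq:upper}
\end{equation}
and $\beta(U)\le(C+1)\ln d/\sqrt d$ with probability tending to one as $d\to\infty$.
Conversely, every unitary $U$ satisfies
\begin{equation}
\BL(U)\ge\Big(\frac12-o(1)\Big)\sqrt{\frac{\ln d}d},
\label{eq:lower}
\end{equation}
where the error term depends only on $d$.
\end{theorem}

The optimal violation is thus $d^{1/2-o(1)}$, and most rotations reach it.
The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

A union bound over the $d^{2(d+1)}$ pairs of strategies does not prove Eq.~\eqref{eq:upper}.
The relations~\eqref{eq:traces} allow $R_a$ and $R_b$ to have eigenvalues of order $\sqrt d$, and then $V_U(a,b)$ concentrates too weakly.
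We use the union bound only where the product of two eigenvalues is $O(\sqrt d)$.
For the remaining part, a Gaussian comparison separates the two parties.
The optimization of one party alone then splits into $d+1$ separate maxima over $d$ outcomes.

\paragraph*{Resistance to noise.}
Under Pauli measurements, a state $\rho$ scores its fidelity with $|\Phi_U\rangle$.
Moving $U$ into Alice's measurements turns this into the singlet fraction~\cite{Meyer}.
Consequently, every state with $\langle\Phi|\rho|\Phi\rangle>C\ln d/\sqrt d$ is nonlocal under $d+1$ mutually unbiased measurements per party.
In particular, the tolerated fraction of white noise tends to one.

\paragraph*{Extension to diagonal rotations.}
The rotations studied in detail in Ref.~\cite{Meyer} are the phase gates $U_f=\sum_k\omega^{f(k)}|k\rangle\langle k|$ with $f:\fld\to\fld$.
For them, the terms of Eq.~\eqref{eq:V} in which exactly one setting is $\infty$ vanish.
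With the unnormalized vector $|u\rangle=\sum_k\omega^{f(k)}|k\rangle$, we obtain
\begin{equation}
V_{U_f}(a,b)=\frac{\delta_{a_\infty,b_\infty}}d
+\frac1{d^2}\sum_{s,t\in\fld}\Big(|\langle\psi_{s-t,\,a_s-b_t}|u\rangle|^2-1\Big).
\label{eq:Vdiag}
\end{equation}

\begin{theorem}\label{thm:diag}
Let $f$ be uniformly distributed among the polynomials over $\fld$ of degree at most $D$, where $1\le D<d$. Then
\[
\E\,\beta(U_f)\le C\Big(\frac{\ln d}{\sqrt D}+\frac{(\ln d)^{2/3}}{d^{1/6}}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:diag}.
The case $D=d-1$ is a uniformly random phase gate.

\paragraph*{Extension to other states.}
Randomness can be removed altogether if we allow a smaller Schmidt rank.
For a set $K\subset\fld$ of size $r$, let
\[
|\Phi_K\rangle=\frac1{\sqrt r}\sum_{k\in K}|kk\rangle .
\]
We write $[y]\in\{0,\dots,r-1\}$ for the residue of $y$ modulo $r$.

\begin{theorem}\label{thm:explicit}
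\emph{(i)} Let $r\ge11$ be prime, $M=24r^2$ and $d\ge M^5$. For
\[
K=\big\{\,j+M[j^4]+M^2[j^3]\;:\;0\le j<r\,\big\},
\]
the Bell operator of $|\Phi_K\rangle$ has $\beta\le306\,r^{-1/4}$.
The largest admissible $r$ gives $\beta=O(d^{-1/40})$.

\emph{(ii)} For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property.
For all primes $r\ge C_\varepsilon$ and $d\ge r^{C_\varepsilon}$, an explicit set $K$ of size $r$ has $\beta\le C_\varepsilon\,r^{-1+\varepsilon}$.

\emph{(iii)} Every pure state of Schmidt rank $r$ has $\BL\ge1/r$.
\end{theorem}

Parts (i) and (ii) are proved in Appendix~\ref{app:explicit}.
For (iii), let $|\phi\rangle|\phi'\rangle$ be the leading term of the Schmidt decomposition.
Alice draws each $a_s$ with the Born probabilities of $|\phi\rangle$, so that $\E\Delta_a=|\phi\rangle\langle\phi|$ by Eq.~\eqref{eq:mub}.
Bob independently does the same with $|\phi'\rangle$.
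Their mean score is the largest squared Schmidt coefficient, which is at least $1/r$.

\section{Relation to other inequalities}

\paragraph*{Functionals with large violation.}
Junge and Palazuelos~\cite{JP} obtained a violation of order $\sqrt d/\ln d$ with $d$ settings, $d$ outcomes and dimension $d$.
Regev~\cite{Regev} reduced the number of settings to $d/\ln d$.
Both use non-projective measurements on a state that is far from maximally entangled.
The maximally entangled state reaches $d/\ln^2d$ in the Khot--Vishnoi game~\cite{BRSW}, which has exponentially many settings.
That violation is also possible with about $d^8$ settings~\cite{JOP}.

Theorem~\ref{thm:main} attains the order of Ref.~\cite{JP} with a maximally entangled state, $d+1$ Pauli measurements and an exactly known quantum bound.
It does not exceed that order.
We are not aware of an earlier violation of this size by a maximally entangled state with linearly many settings.
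Since no functional is violated by more than $O(r)$ at Schmidt rank $r$~\cite{JPPVW}, the inequalities of Theorem~\ref{thm:explicit}(ii) are nearly optimal in this parameter among all Bell inequalities.

\paragraph*{Modified Buhrman--Massar functional.}
Building on Ref.~\cite{Ji}, Kaniewski \emph{et al.}~\cite{Kaniewski} introduced
\begin{equation}
W_d=\frac1{d^3}\sum_{x,s,t\in\fld}\lambda_x\,\omega^{xst}A_s^x\otimes B_t^x,
\label{eq:kan}
\end{equation}
with specific phases $\lambda_x$ and $\lambda_0=1$.
They showed that its quantum value is $1/d+(d-1)/d^{3/2}$.
They computed the local value for $d=3,5,7$ and conjectured that the two values differ for every prime.
We confirm this in the next section.
A strict gap for a different functional based on unbiased bases was recently obtained in Ref.~\cite{Perito}.

\section{Unitary cube operators}

We first show that, for phase gates, the operator~\eqref{eq:bell} detects nonlocality exactly when it detects contextuality.

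\begin{theorem}\label{thm:criterion}
For $f:\fld\to\fld$ the following are equivalent:
\emph{(a)} $\BL(U_f)<1$;
\emph{(b)} $\BN(U_f)<1$;
\emph{(c)} there is no $m\in\fld$ for which $x\mapsto f(m+x)-f(m-x)$ is linear.
In particular, every polynomial of odd degree $D$ with $3\le D<d$ gives a violation.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).
If $f(m+x)-f(m-x)=2cx$ for all $x$, then Eq.~\eqref{eq:phasepoint} gives $U_f\Delta_{m,0}U_f^\dagger=\Delta_{m,c}$, so $\BN=1$.
Thus (b) implies (c).

Now suppose that $V_{U_f}(a,b)=1$.
Equality in the Cauchy--Schwarz inequality forces $\Delta_a=U_f\Delta_bU_f^\dagger$.
For $x\ne0$ put
\[
h_a(m,x)=(\Delta_a)_{m+x,m-x}=\frac1d\sum_{s\in\fld}\omega^{2x(2ms+a_s)},
\]
so that
\begin{equation}
h_a(m,x)=\omega^{f(m+x)-f(m-x)}\,h_b(m,x).
\label{eq:galois}
\end{equation}
Parseval's identity gives $\sum_m|h_b(m,1)|^2=1$, so $h_b(m,1)\ne0$ for some $m$.
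The automorphism $\omega\mapsto\omega^x$ of $\mathbb Q(\omega)$ maps $h_a(m,1)$ to $h_a(m,x)$, and $h_b(m,1)$ to $h_b(m,x)$, which is therefore non-zero.
Apply it to Eq.~\eqref{eq:galois} at $x=1$ and compare with Eq.~\eqref{eq:galois} at $x$.
This gives $f(m+x)-f(m-x)=x\,(f(m+1)-f(m-1))$, so (c) fails.

Finally, if $f$ has odd degree $D<d$, then $f(m+x)-f(m-x)$ has degree $D$ in $x$ for every $m$.
\end{proof}

\paragraph*{A uniform gap.}
For $d\ge5$, the qudit $\pi/8$-gates of Howard and Vala~\cite{HV} are the gates $U_f$ with $f$ cubic.
Ref.~\cite{Meyer} calls them unitary cube operators.
Terms of degree at most two only relabel Bob's settings and outcomes.
We may therefore take $f(k)=ck^3$ with $c\ne0$, and we define
\[
w(y)=\frac1d\Big|\sum_{k\in\fld}\omega^{ck^3+yk}\Big|^2 .
\]

\begin{theorem}\label{thm:cube}
For every prime $d\ge5$ and every unitary cube operator,
\begin{equation}
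\BL\le1-\frac1{2d}\sum_{y\in\fld}\operatorname{dist}(w(y),\mathbb Z)^2 .
\label{eq:dist}
\end{equation}
Moreover, $\BL<0.97$ for all sufficiently large $d$.
There is an absolute constant $\varepsilon_0>0$ such that $\BL\le1-\varepsilon_0$ for all primes $d\ge5$.
\end{theorem}

\begin{proof}
Completing the cube in Eq.~\eqref{eq:Vdiag} gives
\begin{equation}
V_{U_f}(a,b)=\frac{\delta_{a_\infty,b_\infty}}d+\frac1{d^2}\sum_{s,t\in\fld}\big(w(y_{st})-1\big),
\qquad y_{st}=b_t-a_s-\frac{(s-t)^2}{3c}.
\label{eq:Vcube}
\end{equation}
Let $N_t(y)$ count the $s$ with $y_{st}=y$.
For $s\ne s'$, the equation $y_{st}=y_{s't}$ has exactly one solution $t$.
Hence $\sum_{t,y}N_t(y)^2=d(2d-1)$.
The Fourier transform
\begin{equation}
\hat w(x)=\sum_yw(y)\,\omega^{-xy}=\omega^{cx^3/4}\sum_k\omega^{3cxk^2}
\label{eq:what}
\end{equation}
equals $d$ at $x=0$ and has modulus $\sqrt d$ elsewhere.
Hence also $\sum_{t,y}w(y)^2=d(2d-1)$.
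Expanding the square now yields the identity
\[
V_{U_f}(a,b)=1-\frac{1-\delta_{a_\infty,b_\infty}}d-\frac1{2d^2}\sum_{t,y}\big(N_t(y)-w(y)\big)^2 .
\]
Since $N_t(y)$ is an integer, Eq.~\eqref{eq:dist} follows.

Next we use the Sato--Tate law for cubic sums.
It states that, as $d\to\infty$, the real numbers $d^{-1/2}\sum_k\omega^{ck^3+yk}$ with $y\in\fld$ equidistribute with density $\sqrt{4-x^2}/2\pi$ on $[-2,2]$.
The law is due to Livn\'e~\cite{Livne}.
It also follows from Deligne's equidistribution theorem and the monodromy computation of Katz~\cite[Thm.~19, Cor.~20]{Katz}; see~\cite[Sec.~2]{KS}.
The latter argument is uniform in the additive character, and thus in $c$.

The limiting density of $w$ is then $\varrho(w)=\frac1{2\pi}\sqrt{4/w-1}$, which is convex on $(0,3]$.
On each interval $[j,j+1]$, the weight $\operatorname{dist}(w,\mathbb Z)^2$ is symmetric and has mass $1/12$.
Jensen's inequality for $j=0,1,2$ gives
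\[
\int_0^4\operatorname{dist}(w,\mathbb Z)^2\varrho(w)\,\mathrm dw
\ge\frac{\varrho(\frac12)+\varrho(\frac32)+\varrho(\frac52)}{12}
=\frac{\sqrt7+\sqrt{5/3}+\sqrt{3/5}}{24\pi}>0.062 .
\]
Thus $\BL<0.97$ for large $d$.
Theorem~\ref{thm:criterion} covers the finitely many remaining pairs $(d,c)$.
\end{proof}

\paragraph*{The conjecture of Kaniewski \emph{et al.}}
Take $c=-1/12$ in Eq.~\eqref{eq:what}.
For $x\ne0$, evaluating the Gauss sum gives
\[
\hat w(x)/\sqrt d=\varepsilon_d^{-1}\Big(\frac xd\Big)\omega^{-x^3/48}.
\]
Here $(\frac xd)$ is the Legendre symbol, and $\varepsilon_d=1$ or $\mathrm i$ according as $d\equiv1$ or $3\bmod4$.
Up to a linear phase, which shifts the outcomes, these are the phases $\lambda_x$ of Eq.~\eqref{eq:kan}.
In $y_{st}$ we absorb the terms in $s^2$ and $t^2$ into the outcomes and rescale $s$.
The second term of Eq.~\eqref{eq:Vcube} then equals $\sqrt d\,(\langle W_d\rangle-1/d)$.
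So the local value of $W_d$ lies below its quantum value by exactly $(1-\BL)/\sqrt d\ge\varepsilon_0/\sqrt d$, for every prime $d\ge5$.

\section{Conclusion and outlook}

We have shown that Bell operators built from characteristic functions admit unbounded violations under Pauli measurements.
For rotated Bell states the optimal violation is $d^{1/2-o(1)}$, and a generic rotation attains it.
Explicit states of lower Schmidt rank give polynomial violations that are nearly optimal for their rank.
The unitary cube operators give a violation, with a uniform gap, in every prime dimension $d\ge5$.

Several questions remain open.
Our constants are large, so the results do not improve the numerical values of Ref.~\cite{Meyer} in small dimensions.
A factor $\sqrt{\ln d}$ separates the two bounds of Theorem~\ref{thm:main}, and we do not know whether diagonal gates reach the exponent $1/2$.
Finally, we have not shown that $\BL\to0$ for the cube operators, or for any other explicit sequence of unitaries.

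\appendix

\section{Upper bound for random rotations}
\label{app:upper}

Put $n=d+1$, $\ell=1+\ln d$ and $L=n^{3/2}\ell$.
Let $G$ be a $d\times d$ matrix of independent standard complex Gaussians, with $\E|G_{ij}|^2=1$, and define
\[
Q(a,b)=\tr(R_aGR_bG^\dagger)-n^2 .
\]
We show that $\E\max_{a,b}|Q|=O(L)$ and then pass from $G$ to $U$.

\paragraph*{A maximal inequality.}
Let $\zeta=\sum_iw_i(|g_i|^2-1)$, with independent standard complex Gaussians $g_i$ and weights $w_i\ge0$.
Suppose that $\|w\|_2\le v$ and $\max_iw_i\le m$.
Since $|g_i|^2$ is exponentially distributed,
\[
\ln\E e^{\theta\zeta}\le\frac{\theta^2v^2}{2(1-\theta m)}\quad(0\le\theta<1/m),
\qquad
\ln\E e^{-\theta\zeta}\le\frac{\theta^2v^2}2\quad(\theta\ge0).
\]
Consider $N$ such variables, with arbitrary dependence, and let $\ln(N+1)\le\tau$.
Then~\cite[Thm.~2.5, Cor.~2.6]{BLM}
\begin{equation}
\E\max_j(\zeta_j)_+\le v\sqrt{2\tau}+m\tau,
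\qquad
\E\max_j(-\zeta_j)_+\le v\sqrt{2\tau}.
\label{eq:max}
\end{equation}
It is essential below that the second bound does not involve $m$.

\paragraph*{Splitting the spectrum.}
Let $\alpha^a_1\ge\dots\ge\alpha^a_d\ge0$ be the eigenvalues of $R_a$.
Write $R_a=S_aS_a^\dagger$, where the columns of $S_a$ are orthogonal eigenvectors of lengths $\sqrt{\alpha^a_i}$.
By Eq.~\eqref{eq:traces},
\[
\|\alpha^a\|_2^2=2n,\qquad\alpha^a_i\le\gamma_i:=\sqrt{2n/i},\qquad\|\gamma\|_2^2\le2n\ell .
\]
Thus $S_a=O_a\Gamma$, where $\Gamma=\operatorname{diag}(\sqrt{\gamma_i})$ does not depend on $a$, and $\|O_a\|\le1$.
For fixed $a$ and $b$, the entries of $S_a^\dagger GS_b$ are independent Gaussians with variances $\alpha^a_i\alpha^b_j$.
Likewise, those of $S_a^\dagger G\Gamma$ have variances $\alpha^a_i\gamma_j$.

Let $\Omega=\{(i,j):ij\le d\}$.
Write $\|H\|_\Omega^2=\sum_{(i,j)\in\Omega}|H_{ij}|^2$, and similarly for the complement $\Omega^c$.
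We have
\begin{equation}
\sum_{(i,j)\in\Omega}\gamma_i\gamma_j\le2n\sum_{i\le d}\frac{2\sqrt{d/i}}{\sqrt i}\le4L,
\qquad
\gamma_i\gamma_j\le2\sqrt n\quad\text{on }\Omega^c .
\label{eq:cross}
\end{equation}

\paragraph*{One party.}
We claim that
\begin{equation}
\E\max_a\|S_a^\dagger G\Gamma\|_\Omega^2\le11L .
\label{eq:oneparty}
\end{equation}
With $H_a=S_a^\dagger G\Gamma$, decompose
\[
\|H_a\|_\Omega^2=\E\|H_a\|_\Omega^2
+\big(\|H_a\|_2^2-\E\|H_a\|_2^2\big)
+\big(\E\|H_a\|_{\Omega^c}^2-\|H_a\|_{\Omega^c}^2\big).
\]
The first term is at most $4L$ by Eq.~\eqref{eq:cross}.

For the second term, note that $\|H_a\|_2^2=\sum_s\|\Gamma G^\dagger\psi_{s,a_s}\|_2^2$.
The maximum over $a$ therefore splits into $n$ maxima, each over $d$ variables with weights $\gamma_j$.
The first bound in Eq.~\eqref{eq:max}, with $\tau=\ell$, bounds its expectation by
\[
n\big(\sqrt{2n\ell}\sqrt{2\ell}+\sqrt{2n}\,\ell\big)\le4L .
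\]

The third term is a lower deviation with $v=2n\sqrt\ell$, and there are $d^n$ strategies.
The second bound in Eq.~\eqref{eq:max}, with $\tau=n\ell$, gives $2n\sqrt\ell\sqrt{2n\ell}\le3L$.
This proves Eq.~\eqref{eq:oneparty}.

\paragraph*{Two parties.}
The next step is a matrix version of the usual proof of Chevet's inequality.
Let $F=\max_{a,b}\|S_a^\dagger GS_b\|_\Omega$ and $\langle H,H'\rangle=\operatorname{Re}\tr(H^\dagger H')$.
Then $F$ is the supremum of the Gaussian process $\langle S_aYS_b^\dagger,G\rangle$.
The supremum runs over $a$, $b$ and all matrices $Y$ supported on $\Omega$ with $\|Y\|_2\le1$.
For two such triples,
\begin{align*}
S_aYS_b^\dagger-S_{a'}Y'S_{b'}^\dagger
={}&(S_aY\Gamma-S_{a'}Y'\Gamma)\,O_b^\dagger
-O_{a'}(\Gamma Y\Gamma-\Gamma Y'\Gamma)\,O_b^\dagger\\
&+O_{a'}(\Gamma YS_b^\dagger-\Gamma Y'S_{b'}^\dagger).
\end{align*}
The $O$'s are contractions.
So the variance of each increment is at most that of the corresponding increment of
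\[
\sqrt3\,\big(\langle S_aY\Gamma,G_1\rangle+\langle\Gamma Y\Gamma,G_2\rangle+\langle\Gamma YS_b^\dagger,G_3\rangle\big),
\]
where $G_1,G_2,G_3$ are independent copies of $G$.
By the Sudakov--Fernique inequality~\cite[Thm.~7.2.11]{Vershynin}, a centered Gaussian process with smaller increments has a smaller expected supremum.
Using the symmetry of $\Omega$ and Eqs.~\eqref{eq:cross} and~\eqref{eq:oneparty}, we obtain
\[
\E F\le\sqrt3\,\Big(2\,\E\max_a\|S_a^\dagger G\Gamma\|_\Omega+\E\|\Gamma G\Gamma\|_\Omega\Big)
\le\sqrt3\,(2\sqrt{11}+2)\sqrt L\le15\sqrt L .
\]
The function $F$ is $\sqrt{2n}$-Lipschitz in $G$, so the Gaussian Poincar\'e inequality gives $\operatorname{Var}F\le2n\le L$.
Hence $\E F^2\le226L$.

\paragraph*{The remaining entries.}
Since $Q(a,b)=\|S_a^\dagger GS_b\|_2^2-\E\|S_a^\dagger GS_b\|_2^2$, we have
\[
Q(a,b)\le F^2+\big(\|S_a^\dagger GS_b\|_{\Omega^c}^2-\E\|S_a^\dagger GS_b\|_{\Omega^c}^2\big).
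\]
Apply Eq.~\eqref{eq:max} to the bracket, with $v=2n$, $m=2\sqrt n$ and $\tau=2n\ell$.
This bounds the expected maximum of its positive part by $8L$.
The second bound in Eq.~\eqref{eq:max}, applied to $Q$ itself, gives $\E\max(-Q)_+\le4L$.
Altogether, $\E\max|Q|\le238L$.

The average of $R_a$ over all $a$ is $\frac nd\id$.
Put $R_a^0=R_a-\frac nd\id=\Delta_a-\frac1d\id$.
Then $\tr(R_a^0GR_b^0G^\dagger)$ equals $Q(a,b)$, minus its averages over $a$ and over $b$, plus its average over both.
Therefore
\begin{equation}
\E\max_{a,b}\big|\tr(R_a^0GR_b^0G^\dagger)\big|\le952L .
\label{eq:gauss}
\end{equation}

\paragraph*{From Gaussian matrices to unitaries.}
As in Ref.~\cite{MP}, we use the polar decomposition $G=UP$.
Here $U$ is Haar-distributed and independent of $P$, and the law of $P$ is invariant under unitary conjugation.
By Schur's lemma, $\E[PHP]=\kappa H$ for all traceless $H$, while $\E P^2=d\,\id$.
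Taking the trace of the map $H\mapsto\E[PHP]$ gives
\[
\E(\tr P)^2=\kappa(d^2-1)+d .
\]
From $\E\tr P^2=d^2$ and $\E\tr P^4=2d^3$, H\"older's inequality yields $(\E\tr P)^2\ge d^3/2$.
Hence $\kappa\ge d/3$.
By Eq.~\eqref{eq:V},
\[
V_U(a,b)=\frac1{d^2}+\frac1{d\kappa}\,\E_P\tr(R_a^0GR_b^0G^\dagger).
\]
Jensen's inequality and Eq.~\eqref{eq:gauss} now give $\E\beta(U)\le(1+2856L)/d^2$, which proves Eq.~\eqref{eq:upper}.

Finally, $\|\Delta_a\|\le\|\Delta_a\|_2=\sqrt d$ implies $|\beta(U)-\beta(U')|\le2\|U-U'\|_2$.
Concentration on the unitary group~\cite[Thm.~5.17]{Meckes} then gives $\Pr[\beta\ge\E\beta+x]\le e^{-(d-2)x^2/96}$.
The statement in probability follows with $x=\ln d/\sqrt d$. \qed

\section{Lower bound for all rotations}
\label{app:lower}

Let Alice draw her outcomes $a_s$ independently and uniformly, and let Bob play a best response.
Fix his setting $t$, and for each outcome $b\in\fld$ define
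\[
\xi_{s,b}=|\langle\psi_{s,a_s}|U|\psi_{t,b}\rangle|^2-\frac1d,
\qquad\eta_b=\sum_s\xi_{s,b},
\qquad\mu=\max_b\eta_b .
\]
By Eq.~\eqref{eq:V}, it suffices to bound $\E\mu$ below by the right-hand side of Eq.~\eqref{eq:lower}.

The vectors $\xi_s\in\mathbb R^d$ are independent and centered, with $\|\xi_s\|_2\le1$.
Their entries are at least $-1/d$ and sum to zero, so $\mu\ge0$.
Equation~\eqref{eq:mub} gives
\[
\E\,\eta_b\eta_{b'}=\sum_s\E\,\xi_{s,b}\xi_{s,b'}=\frac{\delta_{b,b'}}d-\frac1{d^2}.
\]
In particular $\sum_s\E\|\xi_s\|_2^2\le1$, and so
\[
\E\mu^4\le\E\|\eta\|_2^4\le3\Big(\sum_s\E\|\xi_s\|_2^2\Big)^2+\sum_s\E\|\xi_s\|_2^4\le4 .
\]

We now tilt Alice's distribution and apply the second-moment method.
Put $\theta=\frac12\sqrt{d\ln d}\le d$ and
\[
\Lambda_b=\prod_s(1+\theta\xi_{s,b}),\qquad\Lambda=\frac1d\sum_b\Lambda_b .
\]
All factors are non-negative.
Independence gives $\E\Lambda_b=1$, $\E\Lambda_b\eta_b=\theta(d-1)/d^2$ and
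\[
\E\Lambda_b\Lambda_{b'}=\prod_s\big(1+\theta^2\,\E\,\xi_{s,b}\xi_{s,b'}\big)\le\exp\big(\theta^2\,\E\,\eta_b\eta_{b'}\big).
\]
The last expression is at most $1$ for $b\ne b'$, and at most $d^{1/4}$ for $b=b'$.
Hence $\E(\Lambda-1)^2\le d^{-3/4}$.
The Cauchy--Schwarz inequality and $\E\mu^2\le(\E\mu)^{2/3}(\E\mu^4)^{1/3}$ now give
\[
\frac{\theta(d-1)}{d^2}\le\E\Lambda\mu
\le\E\mu+d^{-3/8}(\E\mu^2)^{1/2}
\le\E\mu+2d^{-3/8}(\E\mu)^{1/3}.
\]
If $\E\mu\ge\theta/d$, we are done.
Otherwise the last term is $O(d^{-13/24}(\ln d)^{1/6})=o(d^{-1/2})$, and so $\E\mu\ge(1-o(1))\,\theta/d$. \qed

\section{Random polynomial phases}
\label{app:diag}

A phase gate has too few random parameters for a union bound over all strategies.
We therefore restrict to small blocks of settings, as is done for free games~\cite{AIM}.
Set
\[
m=\Big\lfloor\min\Big\{\frac D{4\lceil\ln d\rceil},\Big(\frac d{\ln d}\Big)^{1/3}\Big\}\Big\rfloor,
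\qquad p=2m\lceil\ln d\rceil\le\frac D2 .
\]
If $m<\ln d$, then either $D=O(\ln^2d)$ or $d=O(1)$, and Theorem~\ref{thm:diag} follows from $\beta\le1$.
So assume $m\ge\ln d$.

For $s_0,t_0\in\fld$, consider the block of pairs $(s,t)=(s_0+i,\,t_0-mj)$ with $0\le i,j<m$.
Since $m^2\le d$, its $m^2$ differences $s-t$ are distinct.
Therefore
\[
H=\sum_{(s,t)\in\text{block}}\Pi_{s-t,\,a_s-b_t}-\frac{m^2}d\,\id
\]
is built from mutually unbiased vectors.
It has zero diagonal and $\|H\|_2\le m$.
Bounding the Gram matrix of these vectors by its row sums gives $\|H\|\le1+m^2/\sqrt d$.
The second term of Eq.~\eqref{eq:Vdiag} is the average of $\langle u|H|u\rangle/m^2$ over $(s_0,t_0)$.

Each monomial of $\langle u|H|u\rangle^p$ involves at most $2p\le D$ coordinates of $u$, with exponents in $[-p,p]$.
Any $D+1$ values of $f$ are independent and uniform, and $p<d$.
The $p$-th moment is thus unchanged if we replace $u$ by a vector $z$ of independent uniform phases.

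A standard complex Gaussian vector can be written as $g_k=|g_k|z_k$, with independent moduli of mean $\sqrt\pi/2$.
As $H$ has zero diagonal, averaging $\langle g|H|g\rangle$ over the moduli gives $\frac\pi4\langle z|H|z\rangle$.
In an eigenbasis of $H$, the variable $\langle g|H|g\rangle$ is a centered weighted sum of exponential variables.
Jensen's inequality and the moment form of Bernstein's inequality~\cite[Thm.~2.3]{BLM} give
\[
\big(\E\langle u|H|u\rangle^p\big)^{1/p}\le C\big(\sqrt p\,\|H\|_2+p\,\|H\|\big).
\]
On a fixed block there are $d^{2m}\le e^p$ choices of outcomes.
The expected maximum of $|\langle u|H|u\rangle|$ is therefore at most $e$ times this bound, and
\[
\E\beta(U_f)\le\frac1d+C\Big(\sqrt{\frac{\ln d}m}+\frac{\ln d}m+\frac{m\ln d}{\sqrt d}\Big).
\]
Inserting the value of $m$ proves Theorem~\ref{thm:diag}. \qed

\section{Explicit states}
\label{app:explicit}

For $|\Phi_K\rangle$, the pair $(a,b)$ scores $\frac1r\sum_{k,l\in K}(\Delta_a)_{kl}(\Delta_b)_{kl}$.
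By Eq.~\eqref{eq:entries} and the Cauchy--Schwarz inequality,
\begin{equation}
\beta\le\frac{1+\max_aE_a}r,
\qquad E_a=\sum_{k,l\in K,\;k\ne l}|(\Delta_a)_{kl}|^2 .
\label{eq:energy}
\end{equation}
We choose $K$ so that its elements have few digits, while sums of their squares rarely coincide.
Fix integer weights $M_1,\dots,M_J$ and exponents $e_1,\dots,e_J$.
For $0\le j<r$ put
\[
\mathbf p(j)=\big([j^{e_1}],\dots,[j^{e_J}]\big),\qquad k_j=\sum_{i=1}^JM_i\,[j^{e_i}],
\]
and let $K=\{k_j\}$.
The following lemma is a moment estimate in the style of Rudin's $\Lambda(q)$ sets~\cite{Rudin}.

\begin{lemma}\label{lem:sidon}
Let $q$ be even and let the $k_j$ be distinct modulo $d$. Suppose that
\begin{equation}
\sum_{\nu=1}^q\mathbf p(j_\nu)=\sum_{\nu=1}^q\mathbf p(j'_\nu)\ \text{ in }\mathbb Z^J,
\qquad
\sum_{\nu=1}^qk_{j_\nu}^2\equiv\sum_{\nu=1}^qk_{j'_\nu}^2\pmod d
\label{eq:system}
\end{equation}
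holds only when $(j'_\nu)$ is a permutation of $(j_\nu)$.
Then $E_a\le q^2(qr)^{2J/q}$ for every $a$.
\end{lemma}

\begin{proof}
Let $c_{jj'}=\overline{(\Delta_a)_{k_jk_{j'}}}$ for $j\ne j'$, and $c_{jj}=0$.
For $s\in\fld$ and $\vartheta\in(\mathbb R/\mathbb Z)^J$, define the real function
\[
P(s,\vartheta)=\sum_{j,j'}c_{jj'}\,\omega^{s(k_j^2-k_{j'}^2)}\,
e^{2\pi\mathrm i\,\vartheta\cdot(\mathbf p(j)-\mathbf p(j'))}.
\]
With $\vartheta_s=a_s(M_1,\dots,M_J)/d$, Eq.~\eqref{eq:entries} gives $E_a=\frac1d\sum_sP(s,\vartheta_s)$.

For fixed $s$, the trigonometric polynomial $P^{q/2}$ has at most $(qr)^J$ frequencies.
The Cauchy--Schwarz inequality and Parseval's identity give $P(s,\vartheta_s)^q\le(qr)^J\int P(s,\vartheta)^q\,\mathrm d\vartheta$.
Averaging $P^q$ over $s$ and $\vartheta$ retains only the solutions of Eq.~\eqref{eq:system}.
Therefore
\[
E_a^q\le\frac1d\sum_sP(s,\vartheta_s)^q
\le(qr)^J\sum_{\pi}\sum_{j_1,\dots,j_q}\prod_{\nu=1}^q\big|c_{j_\nu j_{\pi(\nu)}}\big|,
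\]
where $\pi$ runs over the permutations of $\{1,\dots,q\}$.

The inner sum factors over the cycles of $\pi$.
A cycle of length $m$ contributes the trace of the $m$-th power of the symmetric matrix $(|c_{jj'}|)$.
This trace vanishes for $m=1$ and is at most $E_a^{m/2}$ for $m\ge2$.
Hence $E_a^q\le(qr)^J\,q!\,E_a^{q/2}$, and the claim follows from $q!\le q^q$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:explicit}(i).}
Take $q=8$, exponents $(1,4,3)$ and weights $(1,M,M^2)$ with $M=24r^2$.
The $k_j$ are distinct and smaller than $d$.
Writing $\mathbf p(j)=(p_1,p_2,p_3)$, we have
\[
k_j^2=p_1^2+2p_1p_2\,M+(p_2^2+2p_1p_3)\,M^2+2p_2p_3\,M^3+p_3^2\,M^4 .
\]
Each coefficient is below $3r^2$.
A sum of eight such squares thus has no carries in base $M$ and is smaller than $M^5\le d$.
So the congruence in Eq.~\eqref{eq:system} forces the five digits to agree.

Reducing modulo $r$, the two tuples have equal sums of $j^2$, $2j^5$, $j^8+2j^4$, $2j^7$ and $j^6$.
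The first condition in Eq.~\eqref{eq:system} adds $j$, $j^4$ and $j^3$.
All power sums of degree at most eight therefore agree modulo the prime $r>8$.
By Newton's identities, the tuples agree up to order.

Lemma~\ref{lem:sidon} and Eq.~\eqref{eq:energy} give
\[
\beta\le\frac{1+64(8r)^{3/4}}r\le306\,r^{-1/4}.
\]
By Bertrand's postulate, the largest admissible $r$ is of order $d^{1/10}$. \qed

\paragraph*{Proof of Theorem~\ref{thm:explicit}(ii).}
Fix an integer $m\ge\max\{2,4/\varepsilon\}$, put $q=m(m+1)$, and let $r>q$ be prime.
Use the $J=2m-1$ exponents $1,2,\dots,m,2m,3m,\dots,m^2$.
Every integer from $1$ to $q$ is one of these or a sum of two of them.

Take the weights $M_i=M^{2^i}$ with $M=2qr^2$, and let $d\ge M^{2^{J+1}+1}$.
This threshold is polynomial in $r$, and the $k_j$ are distinct and smaller than $d$.
The numbers $2^i+2^{i'}$ with $i\le i'$ are distinct.
Hence each product $[j^{e_i}][j^{e_{i'}}]$ occupies its own digit of $k_j^2$ in base $M$, with coefficient one or two.

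Again a sum of $q$ squares has no carries and is smaller than $d$.
Equation~\eqref{eq:system} then forces all power sums of degree at most $q$ to agree modulo $r$, so the tuples agree up to order.
Since $2J/q<4/m\le\varepsilon$, Lemma~\ref{lem:sidon} gives $\beta\le(1+q^2(qr)^\varepsilon)/r$. \qed

\end{document}
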